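# Processor sharing with reneging: diffusion limits for arbitrary distributions, from the empty state, and uniformly in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a functional central limit theorem for the overloaded multiclass proportional processor sharing queue with reneging. The joint law of service and patience times is arbitrary, and the queue may start empty. If patience times have a moment of order greater than 3/2, we also obtain the diffusion limit of the steady state. Under a no-tie condition, the approximation is uniform over all time and the steady-state limit is Gaussian, with an explicit variance. An example shows that without this condition the steady-state limit can be non-Gaussian and the two limits need not commute.

## 1. Previous results and what is new

Gromoll, Robert and Zwart [2] proved the fluid limit of the single-class queue and the convergence of the fluid model to equilibrium. Coffman, Puhalskii, Reiman and Wright [3] treated independent exponential service and patience times. Nasri, Simatos and Simonian [4] obtained a stationary Gaussian limit for a two-class exponential model, in a different scaling and assuming that an asymptotic expansion exists. Gromoll and Kruk [5] treated soft deadlines, under which no job abandons.

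To our knowledge, the best diffusion limit with reneging and general distributions is that of Loeser [1]. It gives convergence on bounded time intervals, in the space of tempered distributions. It assumes:

- renewal arrivals, and third moments of interarrival, service and patience times;
- a nonzero initial fluid state;
- densities and tailed distribution functions in $C_b^2$, both for the service–patience laws and for the initial state.

Less regular inputs and the zero initial state are left open in [1]. We settle both questions and also treat unbounded times.

1. **Arbitrary laws (Theorem 1).** No density, continuity or moment assumption is made on the service–patience laws. The limit solves a Volterra equation, which gains a nonlinear term when completion and abandonment can tie. Under the hypotheses of [1], convergence is locally uniform over time and over indicators of quadrants.
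2. **The empty initial state (Theorem 1).** Here the service rate per job is not integrable at time zero.
3. **Unbounded times and the steady state (Theorem 2 and Corollary 3).** These results are new even for smooth laws.
4. **A counterexample (Proposition 4).** With ties, the limits $m\to\infty$ and $t\to\infty$ need not commute.

The main idea is that the weighted queue length is a fixed point of a monotone random map. We trap it between deterministic barriers at distance $O(m^{-1/2})$ from the fluid path. The noise then needs to be estimated only along deterministic paths, where the system is an infinite-server queue.

Monotonicity of the fluid equation, and its use to construct solutions and find their limit, come from [2]. Splitting infinite-server noise into an arrival part and a mark part is standard [7, 8] and is also used in [1].

## 2. Model and results

### 2.1 The model

There are $J$ classes, with weights $p_j>0$ and arrival rates $\alpha_j>0$. When $n_i$ jobs of each class $i$ are present, a class $j$ job is served at rate $p_j/\sum_i p_in_i$.

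In the $m$th system, an arriving class $j$ job has service requirement $p_jb$ and patience $md$. Its mark $(b,d)$ has law $P_j$, an **arbitrary** probability on $(0,\infty)\times(0,\infty]$. Marks are independent of one another and of the arrival times and initial state. Put
$$\nu=\sum_j\alpha_jp_jP_j,\qquad \lambda=\sum_j\alpha_jp_j,\qquad \rho=\int b\,d\nu .$$
We assume overload throughout: $1<\rho\le\infty$.

As in [1, 2], we measure both time and numbers of jobs in units of $m$. In these units:

- $A_j^m(t)$ counts class $j$ arrivals in $(0,t]$, and $\hat A_j^m(t)=\sqrt m(A_j^m(t)-\alpha_jt)$.
- For $z=(t,x,y)\in\mathbb R_+^3$, $Z_j^m(z)$ counts the class $j$ jobs present at time $t$ with residual service greater than $p_jx$ and residual patience greater than $y$.
- $Q_j^m(t)=Z_j^m(t,0,0)$, $\;L^m=\sum_jp_jQ_j^m$, and $H_j^m(x,y)=Z_j^m(0,x,y)$.

Let $H_j$ be the tail function of a deterministic finite measure on $(0,\infty)\times(0,\infty]$. Put $H=\sum_j p_jH_j$ and $\hat H_j^m=\sqrt m(H_j^m-H_j)$. We always assume:

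**(A)** $(\hat A^m,\hat H^m)\Rightarrow(\hat A,\hat H)$ locally uniformly, and the limit is continuous.

We also assume one of the following.

**(P) Positive start.** $H(0,0)>0$, and each $H_j$ and $\partial_xH_j$ is continuous.

**(E) Empty start.** $H_j^m=H_j=0$, and $\sup_{t\le1}|\hat A^m(t)|/(t+1/m)^{1/3}$ is tight.

For unbounded times we add the following.

**(U)** For some $\beta\in(1/2,1)$:

1. $\int d^{1+\beta}\,d\nu<\infty$.
2. $\sup_{m,s}E\sup_{r\le1}|\hat A^m(s+r)-\hat A^m(s)|^2<\infty$. There is a continuous process $\hat A^\circ$ on $\mathbb R$ such that $\hat A^m(t_m+\cdot)-\hat A^m(t_m)\Rightarrow\hat A^\circ$ locally uniformly whenever $t_m\to\infty$.
3. $H_j(0,y)+\sup_x|\partial_xH_j(x,y)|=o(y^{-1-\beta})$ as $y\to\infty$. Also $\sup_{x,y}|\hat H^m|$ is tight, and $\sup_{x\ge0,\,y\ge y_m}|\hat H^m|\to0$ in probability whenever $y_m\to\infty$.

Condition (U3) is vacuous for an empty start.

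All the conditions on arrivals hold for independent renewal processes with fixed interarrival laws of finite variance. Indeed, Doob's inequality and Wald's identity give
$$E\sup_{r\le\delta}|\hat A^m(s+r)-\hat A^m(s)|^2\le C(\delta+1/m)$$
for $s=0$. Lorden's uniform bound on the mean residual time [10] extends this estimate, and the renewal functional CLT, to arbitrary starting times $s$. Summing over dyadic $\delta$ gives the condition in (E).

### 2.2 The fixed-point map

A *profile* is a Borel function $\ell:[0,\infty)\to[0,\infty]$. With $1/0=\infty$, define
$$G_\ell(s,t)=\int_s^t\frac{dr}{\ell(r)},\qquad
\Gamma_\ell(z)=\{(s,b,d):0<s\le t,\ b>x+G_\ell(s,t),\ d>y+t-s\}.$$
Let $\mu_j^m$ put mass $1/m$ at the triple (arrival time, $b$, $d$) of each class $j$ arrival. Let $\mu_j=\alpha_j\,ds\otimes P_j$. Set
$$\Psi_j^m[\ell](z)=H_j^m(x+G_\ell(0,t),y+t)+\mu_j^m(\Gamma_\ell(z)).$$
Define $\Psi_j[\ell]$ in the same way from $H_j$ and $\mu_j$. Tail functions vanish at $x=\infty$.

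For functions of $z$, dropping the class index means taking the weighted sum at $x=y=0$. For example, $\Psi[\ell](t)=\sum_jp_j\Psi_j[\ell](t,0,0)$.

The dynamics of the queue say exactly that
$$Z_j^m=\Psi_j^m[L^m],\qquad\text{hence}\qquad L^m=\Psi^m[L^m].\tag{1}$$
Both $\Psi_j^m[\ell](z)$ and $\Psi_j[\ell](z)$ are nondecreasing in $\ell$, and depend only on $\ell$ restricted to $[0,t)$.

Define
$$F(c)=\int(1-e^{-cb})\,d\nu,\qquad f(c)=\int (d\wedge cb)\,d\nu .$$
The function $F$ is bounded and concave, with slope $\rho>1$ at zero. So it has a unique positive fixed point $\theta$, the growth rate of overloaded processor sharing [6]. Under (U), $f$ likewise has a unique positive fixed point $L_*$.

**Fluid lemma.** *There is exactly one continuous function $L$, positive on $(0,\infty)$, with $L=\Psi[L]$. Under (E), $L$ is nondecreasing and $L(t)/t\to\theta$ as $t\downarrow0$. Under (U), $L(t)\to L_*$ as $t\to\infty$.*

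This is proved in Section 3. Put $Z_j=\Psi_j[L]$, $\;\hat Z^m=\sqrt m(Z^m-Z)$ and $\hat Q^m(t)=\hat Z^m(t,0,0)$.

### 2.3 The limit equation

For a set $\Gamma$ of triples, write $\Gamma_s$ and $\Gamma_{b,d}$ for its sections. The sections $\Gamma_\ell(z)_{b,d}$ are intervals, and $\hat A_j(I)$ denotes the increment of $\hat A_j$ over an interval $I$.

Let $W_1,\dots,W_J$ be independent centred Gaussian fields, independent of $(\hat A,\hat H)$, with
$$EW_j(\Gamma)W_j(\Gamma')=\alpha_j\int\big[P_j(\Gamma_s\cap\Gamma'_s)-P_j(\Gamma_s)P_j(\Gamma'_s)\big]ds.\tag{2}$$
The driving noise is the continuous version of
$$\xi_j(z)=\hat H_j(x+G_L(0,t),y+t)+\int\hat A_j(\Gamma_L(z)_{b,d})\,dP_j+W_j(\Gamma_L(z)).\tag{3}$$

Given $z$, a mark $(b,d)$ and a function $h$, define $a$, $\bar a$ and $q$ by
$$G_L(t-a,t)=(b-x)^+,\qquad \bar a=(d-y)^+\wedge t,\qquad q=L(t-a)\int_{t-a}^t\frac{h(r)}{L(r)^2}\,dr .$$
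Under (P), extend $L$ by $L(0)$ and $h$ by $0$ to negative times. Under (E), $a<t$ for $t>0$, and we set $a=q=0$ at $t=0$. The interval $\Gamma_L(z)_{b,d}$ has length $a\wedge\bar a$. Define
$$D_jh(z)=-\partial_xH_j(x+G_L(0,t),y+t)\int_0^t\frac{h}{L^2}
+\alpha_j\int\big[q\,1_{\{a<\bar a\}}+(q\wedge0)\,1_{\{a=\bar a\}}\big]dP_j.\tag{4}$$
The first term is absent under (E).

Call $z$ **regular** if $\nu(a=\bar a>0)=0$. Every point is regular if, under each $P_j$, the conditional law of $b$ given $d$ is atomless. This covers all laws with a density.

Let $\gamma=0$ under (P) and $\gamma=1/4$ under (E). Weak convergence in $\ell^\infty$ is understood as in [9].

**Theorem 1.** *Assume (A), and (P) or (E). Almost surely, the equation*
$$h=\xi+Dh\tag{5}$$
*has a unique Borel solution that is $O(t^\gamma)$ on every bounded interval. Put $\hat Z_j=\xi_j+D_jh$. Then*
$$\hat Z^m\Rightarrow\hat Z\quad\text{in }\ell^\infty(\mathcal K)^J$$
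*whenever $\mathcal K\subset\mathbb R_+^3$ is the union of a finite set and a compact set of regular points.*

*If $(\hat A,\hat H)$ is Gaussian and $(t,0,0)$ is regular for almost every $t$, then $\hat Z$ is Gaussian on the set of regular points.*

In particular, all finite-dimensional distributions converge, whatever the laws $P_j$. The hypotheses of [1] imply (A) and (P) and make every point regular. The remark in Section 6 recovers the test-function form used there.

The *stationary* objects $\xi_j^\circ$ and $D_j^\circ$ are defined by (2)–(4) with these changes:

- time, including arrival time, ranges over $\mathbb R$;
- $L\equiv L_*$ and $\bar a=(d-y)^+$;
- the $H$ terms are omitted, and $\hat A$ is replaced by $\hat A^\circ$.

Stationary regularity of $(t,0,0)$ is the **no-tie condition** $\nu(d=bL_*)=0$.

**Theorem 2.** *Assume also (U). Almost surely, $h^\circ=\xi^\circ+D^\circ h^\circ$ has a unique locally bounded Borel solution that is $O(|t|^\beta)$ as $t\to-\infty$. The field $\hat Z_j^\circ=\xi_j^\circ+D_j^\circ h^\circ$ is stationary in time.*

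*Let $t_m\to\infty$, and suppose that at least one of the following holds:*

*(a) $\nu(d=bL_*)=0$;*

*(b) $\sqrt m\,(L(t_m+\cdot)-L_*)\to0$ locally uniformly.*

*Then $\hat Z^m(t_m+\cdot,\cdot,\cdot)\Rightarrow\hat Z^\circ$ in $\ell^\infty(\mathcal K)^J$ whenever $\mathcal K\subset\mathbb R\times\mathbb R_+^2$ is the union of a finite set and a compact set of stationary regular points.*

There is no upper restriction on the growth of $t_m$. Write $\hat Q(t)=\hat Z(t,0,0)$, $\;\hat Q^\circ=\hat Z^\circ(0,0,0)$, $\;S=d\wedge bL_*$ and $Q_j^*=\alpha_j\int S\,dP_j$.

**Corollary 3.** *Assume (A), (U), and (P) or (E).*

*(i) Let $Q^m(\infty)$ be any weak limit point of $Q^m(t)$ as $t\to\infty$. Then $\sqrt m(Q^m(\infty)-Q^*)\Rightarrow\hat Q^\circ$.*

*(ii) Suppose that every $(t,0,0)$ is regular and the no-tie condition holds. Then $\hat Q(t)\Rightarrow\hat Q^\circ$ as $t\to\infty$. Moreover, with $\pi$ the Prokhorov distance between laws,*
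$$\sup_{t\ge0}\pi\big(\hat Q^m(t),\hat Q(t)\big)\to0 .$$

*(iii) Suppose that the no-tie condition holds and the arrivals are independent renewal processes with fixed interarrival laws and squared coefficients of variation $c_j^2$. Then $\hat Q^\circ$ is centred Gaussian. With $\chi_\omega=\int_0^Se^{-i\omega r}dr$,*
$$\operatorname{Var}\sum_jp_j\hat Q_j^\circ=\frac1{2\pi}\int_{\mathbb R}
\frac{\sum_j\alpha_jp_j^2\big[\int|\chi_\omega|^2dP_j+(c_j^2-1)\,|\int\chi_\omega\, dP_j|^2\big]}
{\big|1-L_*^{-1}\int_{\{bL_*<d\}}\chi_\omega\,d\nu\big|^2}\,d\omega .$$

**Proposition 4.** *Take one class with $p_1=1$, Poisson arrivals of rate $4/3$, $b\equiv1$, $d$ uniform on $\{1,2\}$, and an empty start. Then $\hat Q(t)$ is Gaussian for all but at most one $t$, whereas $\hat Q^\circ$ is not Gaussian. Hence the limits $m\to\infty$ and $t\to\infty$ do not commute.*

## 3. Deterministic estimates

Let $\ell_1\le\ell_2$ be profiles. For fixed $z,b,d$, let $B$ be the interval $(\Gamma_{\ell_2}(z)\setminus\Gamma_{\ell_1}(z))_{b,d}$. Then $\Psi_j[\ell_2](z)-\Psi_j[\ell_1](z)$ equals $\alpha_j\int|B|\,dP_j$ plus the difference of the $H_j$ terms.

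If $s'<s$ lie in $B$, then $t-s'<d$ and $G_{\ell_2}(s',t)<b-x\le G_{\ell_1}(s,t)$. Subtracting $G_{\ell_2}(s,t)$ gives
$$s-s'\le\Big(\sup_{[s',s]}\ell_2\Big)\int_s^t\Big(\frac1{\ell_1}-\frac1{\ell_2}\Big).\tag{6}$$
This inequality replaces all smoothness assumptions on $P_j$.

Changing a profile on $[0,v)$ affects only initial jobs and arrivals before $v$. It therefore changes $\Psi_j[\ell](z)$ by at most
$$H_j(0,t)+\alpha_j\int v\wedge(d-t+v)^+\,dP_j.\tag{7}$$

For the profile $\ell(t)=ct$, the arrival part of $\Psi[\ell](t)$ is
$$\int d\wedge t(1-e^{-cb})\,d\nu=t\,(F(c)+o(1)),\qquad t\downarrow0.\tag{8}$$
If $\ell=c$ on $[t-M,t]$, where $t\ge M$, then
$$|\Psi[\ell](t)-f(c)|\le H(0,t)+\int(d-M)^+d\nu.\tag{9}$$

**Proof of the fluid lemma.** *Existence.* Fix $0<c<\theta$. By (8), $\ell_-(t)=c(t\wedge\delta)$ satisfies $\Psi[\ell_-]\ge\ell_-$ on $[0,\delta]$ when $\delta$ is small. The inequality persists for $t>\delta$, because for a nondecreasing profile the arrival part of $\Psi$ is nondecreasing in $t$.

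Under (P), $\frac12H(0,0)1_{[0,\delta']}$ is another subsolution for small $\delta'$. In that case replace $\ell_-$ by the maximum of the two.

We have $\Psi[\ell](t)\le H(0,0)+\lambda t$ for every $\ell$. The iterates of $\Psi$ started from this bound therefore decrease to a function $L\ge\ell_-$, which dominates every solution. By (6) and dominated convergence, $L=\Psi[L]$. For each $(b,d)$ and $t$, the indicator of $\Gamma_L(t,0,0)$ is continuous at $t$ for all but at most three values of $s$. So $L$ is continuous.

*Uniqueness.* Let $\tilde L\le L$ be another solution. Under (P), (6) gives $(L-\tilde L)(t)\le C\int_0^t(L-\tilde L)$ on bounded intervals, and Gronwall's inequality applies.

Under (E), $L_\varepsilon(t)=L((t-\varepsilon)^+)$ is also a fixed point of $\Psi$, and $L_\varepsilon\le\tilde L$ on $[0,t_1]$ for some $t_1>\varepsilon$. For $\ell=L_\varepsilon\vee\tilde L$, monotonicity and (6) give
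$$(\ell-\tilde L)(t)\le\Psi[\ell](t)-\Psi[\tilde L](t)\le C\int_{t_1}^t(\ell-\tilde L),\qquad t\ge t_1 .$$
Thus $L_\varepsilon\le\tilde L$ everywhere. Letting $\varepsilon\downarrow0$ proves uniqueness. Taking $\tilde L=L$ shows that $L$ is nondecreasing.

*Asymptotics.* Under (E), the subsolutions give $\liminf_{t\downarrow0}L(t)/t\ge\theta$. By (8), the upper limit $c\le\lambda$ satisfies $c\le F(c)$, so $c\le\theta$.

Under (U), $\ell_-\le L\le H(0,0)+\int d\,d\nu$. By (9), the lower and upper limits $c_-,c_+$ of $L$ at infinity satisfy $c_-\ge f(c_-)$ and $c_+\le f(c_+)$. Since $c_->0$, both equal $L_*$. ∎

Under (U) we also have
$$\kappa_*:=\int b\,1_{\{bL_*\le d\}}\,d\nu<1.\tag{10}$$
Indeed, $f(L_*)=L_*$ reads $1=\kappa_*+L_*^{-1}\int_{\{d<bL_*\}}d\,d\nu$. If the last integral vanished, we would have $\rho=1$.

Call a profile *$\eta$-close* if $|\ell-L|\le\eta L$. Always $\eta\le1/2$.

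**Lemma 5 (contraction on bounded intervals).** *There are $\eta_0>0$ and $\kappa<1$ with the following property. For each $T$ there is a weight $w(t)=t^\gamma e^{\Lambda t}$ such that, for $\eta_0$-close profiles,*
$$|\ell_1-\ell_2|\le\varepsilon w\ \text{ on }[0,T]\quad\Longrightarrow\quad|\Psi[\ell_1]-\Psi[\ell_2]|\le\kappa\varepsilon w\ \text{ on }[0,T].$$
*If also $\ell_1\le\ell_2$, then $|B\cap(0,u]|\le C\varepsilon u^\gamma$ for all $u\le T$ and all $z$ with $t\le T$.*

*Proof.* By monotonicity we may assume $\ell_1\le\ell_2$. Under (P), both $|B|$ and the difference of the $H$ terms are at most $C\int_0^t\varepsilon w\le C\varepsilon w(t)/\Lambda$. Take $\Lambda$ large.

Under (E), both profiles are comparable to $t$ on $(0,T]$. So (6) gives
$$s-s'\le C\varepsilon s\int_s^t w(r)r^{-2}dr.\tag{11}$$
This proves the last assertion.

Since $F(\gamma\theta)>\gamma\theta$, we can choose $\theta_-<\theta<\theta_+$ with
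$$\kappa_1:=\frac{\theta_+}{\theta_-^2}\cdot\frac{F(\theta_+)-F(\gamma\theta_-)}{1-\gamma}<1.$$
Choose $\eta_0$ and $\delta$ so that $\eta_0$-close profiles lie between $\theta_-t$ and $\theta_+t$ on $(0,\delta]$.

Let $z=(t,0,0)$ with $t\le\delta$. Every $s\in B$ satisfies $e^{-\theta_+b}\le s/t\le e^{-\theta_-b}$. By (6),
$$s-s'\le\varepsilon w(t)\frac{\theta_+}{\theta_-^2}\,\frac{(s/t)^\gamma-s/t}{1-\gamma}
\le\varepsilon w(t)\frac{\theta_+}{\theta_-^2}\,\frac{e^{-\gamma\theta_-b}-e^{-\theta_+b}}{1-\gamma}.$$
Hence $\int|B|\,d\nu\le\kappa_1\varepsilon w(t)$, for every $\Lambda\ge0$.

For $t\in[\delta,T]$, (11) gives $\int|B|\,d\nu\le C\varepsilon\int_0^tr^{\gamma-1}e^{\Lambda r}dr$, with $C$ independent of $\Lambda$. This is at most $\varepsilon w(t)/2$ when $\Lambda$ is large. ∎

**Lemma 6 (contraction at late times).** *Assume (U). There are $\eta_0>0$, $\kappa<1$, $R\ge1$ and $T_0$ with the following property. For every $T'\ge T_0$, put $w(t)=(R+T'-t)^\beta$. For $\eta_0$-close profiles,*
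$$|\ell_1-\ell_2|\le\varepsilon w\ \text{ on }[0,T']\quad\Longrightarrow\quad|\Psi[\ell_1]-\Psi[\ell_2]|\le\kappa\varepsilon w\ \text{ on }[T_0,T'].$$
*If also $\ell_1\le\ell_2$, then for all $z$ with $t\le T'$,*
$$|B|\le C\varepsilon w(t)(1+d)^{1+\beta}.\tag{12}$$
*The $H_j$ terms differ by $o(1)\varepsilon w(t)$ as $t\to\infty$. These bounds are uniform in $T'$.*

*Proof.* Again take $\ell_1\le\ell_2$. On $(0,\infty)$, close profiles are comparable to $1$ under (P) and to $t\wedge1$ under (E). In either case (6) gives $s-s'\le C\varepsilon w(s)(1+t-s)$. Since $w(s)\le w(t)+(t-s)^\beta$ and $t-s<d$, we obtain (12), with $C$ independent of $R$ and $\eta_0$.

Under (P), the $H_j$ terms differ by at most
$$C\varepsilon w(t)(1+t)^{1+\beta}\sup_{x'}|\partial_xH_j(x',y+t)|,$$
and (U3) applies.

Now let $z=(t,0,0)$ and $L_\pm=(1\pm\eta_0)^2L_*$. Fix $M$. For large $t$, both profiles lie in $[L_-,L_+]$ on $[t-M,t]$. If $d\le M$ and $s\in B$, then $bL_-\le t-s\le d\wedge bL_+$. Using (6) for $d\le M$ and (12) for $d>M$,
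$$\frac{\int|B|\,d\nu}{\varepsilon w(t)}\le\frac{L_+^2}{L_-^2}\Big(1+\frac{M^\beta}{R^\beta}\Big)\int b\,1_{\{bL_-\le d\}}d\nu+C\int_{\{d>M\}}(1+d)^{1+\beta}d\nu .$$
The first integral on the right tends to $\kappa_*<1$ as $\eta_0\downarrow0$. Choose $M$ large, then $\eta_0$ small, then $R$ and $T_0$ large. ∎

## 4. Noise along deterministic profiles

We use the following standard empirical-process bound.

**Lemma 7.** *Let $Y_1,\dots,Y_n$ be independent. Let $\mathcal C$ be a countable class of subsets of a set $E_0$, with VC dimension at most $V$. Put*
$$X=\sup_{\Gamma\in\mathcal C}\Big|\sum_i\big(1_\Gamma(Y_i)-P(Y_i\in\Gamma)\big)\Big|.$$

*(i) $EX^2\le C_V\sum_iP(Y_i\in E_0)$.*

*(ii) Along a sequence with $V$ fixed, $n=O(m)$ and $\sup_\Gamma\sum_iP(Y_i\in\Gamma)=o(m)$, we have $EX=o(\sqrt m)$.*

*Proof.* Symmetrize and condition on the $Y_i$. Suppose $N$ of them lie in $E_0$, and let $N_*$ be the largest number in a member of $\mathcal C$. The VC entropy bound and sub-Gaussian chaining [9, §§2.2, 2.3, 2.6] bound the conditional $L^2$ norm of the symmetrized supremum by
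$$C_V\int_0^{\sqrt{N_*}}\sqrt{\log(e\sqrt N/r)}\,dr\le C_V'\sqrt N .$$
This gives (i). In (ii), part (i) shows that $N_*/m\to0$ in probability. Divide the integral by $\sqrt m$ and use bounded convergence. ∎

For any fixed profile, the sets $\Gamma_\ell(z)\cap\{s\le u\}$, indexed by $(z,u)$, have VC dimension at most 3. To see this, note that a shattered finite set lies inside one such set. So $G_\ell$ is finite between any two of its time coordinates. Let $g$ be a primitive of $1/\ell$ there. In the coordinates $(s,\,b+g(s),\,d+s)$, all traces on the finite set are cut out by orthants of a fixed orientation.

Given the arrival times, the suprema over $z$ below reduce to countable ones by right-continuity.

Put $\hat\mu_j^m=\sqrt m(\mu_j^m-\mu_j)$ and $N_j^m[\ell]=\sqrt m(\Psi_j^m[\ell]-\Psi_j[\ell])$. Summing over class $j$ arrivals,
$$\hat\mu_j^m(\Gamma)=\int\hat A_j^m(\Gamma_{b,d})\,dP_j+\frac1{\sqrt m}\sum_i\big[1_\Gamma(s_i,b_i,d_i)-P_j(\Gamma_{s_i})\big].\tag{13}$$
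We call these terms the *arrival part* and the *mark part*. Define
$$\Delta^m(\ell;I,u)=\max_j\sup_{t\in I,\ x,y\ge0}\big|\hat\mu_j^m(\Gamma_\ell(z)\cap\{s\le u\})\big|.$$

**Lemma 8.** *The following bounds are uniform over deterministic profiles.*

*(a) $\Delta^m(\ell;[0,T],T)=O_P(1)$. Under (E),*
$$\sup_{u\le T}\frac{\Delta^m(\ell;[0,T],u)}{(u+1/m)^{1/3}}=O_P(1).$$

*(b) Under (U), for $k\ge0$ and $n\ge-1$,*
$$E\,\Delta^m(\ell;[k,k+1],k-n)^2\le C\int_{\{d>n\}}(1+d)\,d\nu .$$

*Proof.* (a) The arrival part is at most $2\sup_{s\le u}|\hat A_j^m(s)|$. Condition on the arrivals. By Lemma 7(i), the supremum of the mark part over all $z$ and all cutoffs up to $u$ has $L^2$ norm at most $C A_j^m(u)^{1/2}$. This proves the first bound.

Under (E), $A_j^m(u)\le O_P(1)u^{5/6}$ uniformly on $[1/m,2T]$. The sum of $u^{5/12-1/3}$ over dyadic $u\le 2T$ is finite, which proves the second bound.

(b) All the sets involved lie in $E_0=\{k-d<s\le k+1,\ d>n\}$. By (U2) and Minkowski's inequality, the supremum of the arrival part has $L^2$ norm at most $C\int_{\{d>n\}}(1+d)\,dP_j$. The same expression bounds $E\mu_j^m(E_0)$. Apply Lemma 7(i) to the mark part. ∎

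Take $n=-1$ in (b), and use (U3), Chebyshev's inequality and a union bound over unit intervals. Since $2\beta>1$, under (U) we get
$$\sup_{t\le T'}\frac{|N^m[\ell](t)|}{(1+T'-t)^\beta}=O_P(1),\qquad
\sup_{t\in I_m}|N^m[\ell](t)|=o_P(\sqrt m)\quad\text{if }|I_m|=o(m).\tag{14}$$
These bounds are uniform in $\ell$, in $T'$ and in the position of the interval $I_m$.

## 5. Trapping the queue between barriers

We write "whp" for "with probability tending to one". We first need laws of large numbers at very early and very late times.

**Lemma 9.** *(a) Under (E), if $m^{-3/4}\ll r_m\le r_m'\to0$, then $\sup_{[r_m,r_m']}|L^m(t)/t-\theta|\to0$ in probability.*

*(b) Under (U), for each $\delta>0$ there is $T_1$ with the following property. For any intervals $I_m\subset[T_1,\infty)$ of length $o(m)$, we have $\sup_{I_m}|L^m-L_*|\le\delta$ whp.*

*Proof.* Choose $M$ with $\rho_M:=\int b\,1_{\{b\le M,\ d>1/M\}}\,d\nu>1$. Let $V^m(s,t)$ be the work, divided by $m$, brought in $(s,t]$ by jobs with $b\le M$ and $d>1/M$. If $t-s\le1/M$, none of these jobs abandons by time $t$. Hence
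$$ML^m(t)\ge V^m(s,t)-(t-s).\tag{15}$$

(a) Call $c$ a *lower slope* if, for every pair of sequences as in the statement, $L^m(t)\ge ct$ on $[r_m,r_m']$ whp. Define *upper slopes* in the same way.

By (E), $A_j^m(t)/t\to\alpha_j$ uniformly on such intervals, in probability. So every $c>\lambda$ is an upper slope. The strong law for the marks gives $V^m(0,t)/t\to\rho_M$ in the same sense. By (15), a positive lower slope exists.

Let $c>0$ be a lower slope, and choose $m^{-3/4}\ll r_m''\ll r_m$. Whp, $L^m\ge\ell_m$ on $[0,r_m']$, where $\ell_m(t)=ct\,1_{\{t\ge r_m''\}}$. By (1), (7), (8) and Lemma 8(a), uniformly on $[r_m,r_m']$,
$$\frac{L^m(t)}t\ge\frac{\Psi^m[\ell_m](t)}t\ge F(c)-o(1)-\lambda\frac{r_m''}{r_m}-O_P(m^{-1/2}r_m^{-2/3}).$$
Thus every $c'<F(c)$ is a lower slope. Using instead a profile equal to $\infty$ before $r_m''$ shows that if $c$ is an upper slope, so is every $c'>F(c)$. Since the iterates $F^n(c)$ tend to $\theta$ for every $c>0$, (a) follows.

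(b) Call $c$ a *lower level* if there is $T_1$ such that $L^m\ge c$ on $I_m$ whp, for all intervals as in the statement. Define *upper levels* in the same way.

The profile $\ell\equiv\infty$ and (14) show that every $c>\int d\,d\nu$ is an upper level. By (U2) and Doob's inequality, the supremum of $|V^m(t-1/M,t)-\rho_M/M|$ over a unit interval has second moment $O(1/m)$. So (15) and a union bound give a positive lower level.

Let $c$ be a lower level. Enlarge $I_m$ to the left by a large fixed amount, and take the profile equal to $c$ on the enlarged interval and to $0$ before it. By (1), (9) and (14), every $c'<f(c)$ is a lower level. Upper levels are treated in the same way, with $\infty$ in place of $0$. Finally, $f^n(c)\to L_*$ for every $c>0$. ∎

**Lemma 10 (comparison).** *Let $\ell$ be right-continuous on $[v,T']$, with $L^m\le\ell$ on $[0,v)$. Suppose that at each $t\in[v,T']$, either $L^m(t)<\ell(t)$ or $\Psi^m[\ell](t)<\ell(t)$. Then $L^m<\ell$ on $[v,T']$. The same holds with all inequalities reversed.*

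*Proof.* Otherwise, right-continuity gives a first time $t\ge v$ with $L^m(t)\ge\ell(t)$. Since $L^m\le\ell$ on $[0,t)$,
$$\Psi^m[\ell](t)\ge\Psi^m[L^m](t)=L^m(t)\ge\ell(t).$$
Both alternatives fail at $t$, a contradiction. The reversed case is identical. ∎

From now on we fix $T>0$ and treat two regimes together.

- **Finite regime (Theorem 1).** Put $t_m=0$ and $T_m=T$. Take $w$ from Lemma 5. Let $v_m=0$ under (P) and $v_m=m^{-0.7}$ under (E).
- **Late regime (Theorem 2).** Put $T_m=t_m+T$. Take $w$ from Lemma 6 with $T'=T_m$. Choose $m^{1/(2\beta)}\ll n_m\ll m$. Let $v_m=T_m-2n_m$ if this exceeds $T_0$. Otherwise define $v_m$ as in the finite regime.

Fix $\eta$ smaller than the relevant constants $\eta_0$. In the late regime, enlarge $T_0$ so that Lemma 9(b) gives $|L^m-L|<\eta L$ whp on intervals of length $o(m)$ in $[T_0,\infty)$.

For $K>0$, define the deterministic barriers
$$\ell_m^\pm=L\pm\min(Kw/\sqrt m,\ \eta L)\ \text{ on }[v_m,T_m],\qquad \ell_m^-=0,\quad \ell_m^+=\infty\ \text{ on }[0,v_m).$$

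**Proposition 11.** *In both regimes,*
$$\lim_{K\to\infty}\liminf_{m\to\infty}P\big(\ell_m^-\le L^m\le\ell_m^+\text{ on }[0,T_m]\big)=1 .$$

*Proof.* Fix $K$. Call $t\in[v_m,T_m]$ *free* if $Kw(t)/\sqrt m<\eta L(t)$, and *clamped* otherwise.

*Finite regime.* Under (P), all times are free for large $m$.

Under (E), clamped times are $O(m^{-2/3})$. By Lemma 9(a), whp $\ell_m^-<L^m<\ell_m^+$ at all of them. Free times are at least $cm^{-2/3}$ for some $c>0$, so $w(t)/\sqrt m\ge c'm^{-2/3}\gg v_m$ there. By (7), replacing the barriers by $L$ on $[0,v_m)$ changes $\Psi$ at free times by $o(w(t)/\sqrt m)$.

In both cases, Lemma 5 now gives, at all free times,
$$|\Psi^m[\ell_m^\pm](t)-L(t)|\le\frac{w(t)}{\sqrt m}\big(\kappa K+o(1)+Y_m\big),\qquad
Y_m=\max_\pm\sup_{t\text{ free}}\frac{|N^m[\ell_m^\pm](t)|}{w(t)}.\tag{16}$$
By (A) and Lemma 8(a), $Y_m$ is tight, with bounds independent of $K$. For large $m$, on the event $Y_m<(1-\kappa)K/2$ the right side of the inequality in (16) is less than $Kw(t)/\sqrt m$. Lemma 10 then applies to both barriers.

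*Late regime.* If $v_m\le T_0$, the finite regime gives the required bounds on $[0,T_0]$, because the late weight is at least $1$. It remains to consider $[v_m\vee T_0,T_m]$. This interval has length at most $2n_m=o(m)$, so Lemma 9(b) handles its clamped times.

Free times satisfy $T_m-t\le Cm^{1/(2\beta)}\le n_m$ for large $m$. If $v_m=T_m-2n_m$, then (U1) and (U3) bound (7) at these times by $O(n_m^{-\beta})=o(m^{-1/2})$. Otherwise, changing the profile on $[0,v_m)$ costs $O(v_m)=o(m^{-1/2})$.

Lemma 6 therefore gives (16) at the free times of this interval. By (14), $Y_m$ is tight uniformly in $K$. Apply Lemma 10 as before. ∎

## 6. Identification of the limit

Move the time origin to $t_m$, and write $L_m=L(t_m+\cdot)$. Let $L^\circ=L$ in the finite regime and $L^\circ\equiv L_*$ in the late regime. In the late regime, $\xi$ and $D$ stand for $\xi^\circ$ and $D^\circ$.

**Lemma 12.** *In both regimes, $(N_j^m[L^m])_j\Rightarrow(\xi_j)_j$ locally uniformly on $\{t\le T\}$, and the limit is continuous. Almost surely, $\xi(t)=O(t^{1/3})$ at zero in the finite regime under (E), and $\xi(t)=O(|t|^\beta)$ at $-\infty$ in the late regime.*

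*Proof.* By Proposition 11 we may work on the event that $L^m$ lies between the barriers, with $K$ fixed. Let $z$ range over a compact set.

In the finite regime under (P), $G_{L^m}(0,\cdot)\to G_L(0,\cdot)$ uniformly, so (A) handles the $\hat H^m$ term. In the late regime this term vanishes by (U3).

Split the arrivals at a time $u$. In the finite regime, take $u=0$ under (P), and let $u\downarrow0$ under (E). In the late regime, let $u\to-\infty$.

*Step 1: arrivals before $u$ are negligible.* Put $O_\ell=\Gamma_\ell(z)\cap\{s\le u\}$. By monotonicity,
$$|\hat\mu_j^m(O_{L^m})|\le\max_\pm|\hat\mu_j^m(O_{\ell_m^\pm})|+\sqrt m\,\mu_j(O_{\ell_m^+}\setminus O_{\ell_m^-}).$$
Let $m\to\infty$, and then let $u$ tend to its limit. By Lemma 8, the first term tends to zero in probability, uniformly in $z$.

In the finite regime under (E), Lemma 5 and (7) bound the second term by $CKu^{1/4}+o(1)$. In the late regime, (12) and (7) bound it by
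$$CK\int_{\{d>t-u\}}(1+d)^{1+\beta}d\nu+o(1).$$
Both bounds vanish in the same iterated limit.

*Step 2: equicontinuity.* Fix $u$ and write $\Gamma_\ell^u(z)=\Gamma_\ell(z)\cap\{s>u\}$. Here we allow $x\ge-1$. Let $\ell_m,\ell_m'$ be deterministic profiles converging uniformly to $L^\circ$ on $[u,T]$, and let $\delta_m\to0$. We claim that
$$\sup_{|z-z'|<\delta_m}\big|\hat\mu_j^m(\Gamma^u_{\ell_m}(z))-\hat\mu_j^m(\Gamma^u_{\ell_m'}(z'))\big|\to0\quad\text{in probability}.\tag{17}$$

The function $L^\circ$ is bounded above and away from zero on $[u,T]$. So the $(b,d)$-sections of the two sets are intervals whose endpoints differ by $o(1)$, uniformly in $(b,d)$. The arrival part of (17) therefore vanishes, by asymptotic equicontinuity of $\hat A^m$.

The set differences form classes of bounded VC dimension. Given the arrivals, the expected number of points in any such difference is at most twice the largest number of arrivals in a subinterval of $[u,T]$ of length $o(1)$. This is $o_P(m)$. Lemma 7(ii) handles the mark part and proves (17).

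*Step 3: removing the random profile.* Consider all profiles with $|\ell-L_m|\le CK/\sqrt m$ on $[u,T]$. The functions $t\mapsto\sqrt m\,(G_\ell(u,t)-G_{L_m}(u,t))$ are uniformly Lipschitz.

Hence, for each $\varepsilon>0$, this class contains a finite deterministic family, of size bounded in $m$, with the following property. Every $\ell$ in the class has a member $\ell'$ of the family with $|G_\ell(s,t)-G_{\ell'}(s,t)|\le\varepsilon/\sqrt m$ for $u\le s\le t\le T$. Then
$$\Gamma^u_{\ell'}(t,x+\varepsilon/\sqrt m,y)\subset\Gamma_\ell^u(t,x,y)\subset\Gamma^u_{\ell'}(t,x-\varepsilon/\sqrt m,y).$$
The $\mu_j$-measures of the two outer sets differ by at most $C\varepsilon/\sqrt m$, because $\ell'$ is bounded above.

Apply (17) to the finitely many $\ell'$, and then let $\varepsilon\downarrow0$. This gives
$$\sup_z\big|\hat\mu_j^m(\Gamma^u_{L^m}(z))-\hat\mu_j^m(\Gamma^u_{L^\circ}(z))\big|\to0\quad\text{in probability}.$$

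*Step 4: convergence.* By (17), the process $\hat\mu_j^m(\Gamma^u_{L^\circ}(z))$ is asymptotically equicontinuous. Its arrival part is a continuous functional of the increments of $\hat A^m$ on $[u,T]$.

Given the arrivals and the initial state, its mark part is a sum of independent centred terms bounded by $m^{-1/2}$. The conditional covariances are integrals of the integrand in (2) against $dA_j^m$. That integrand is a difference of bounded monotone functions on $(u,t\wedge t']$ and vanishes elsewhere. So the covariances converge in probability to (2).

Lindeberg's theorem now gives joint convergence of the finite-dimensional distributions, with $W$ independent of the other limits. Step 1 allows us to remove the cutoff $u$. The growth bounds on $\xi$ follow from Lemma 8(a), (14) and the portmanteau theorem, since the same argument gives $N^m[L_m]\Rightarrow\xi$. ∎

**Lemma 13 (differentiation).** *Let $\ell_m$ be deterministic $\eta$-close profiles. Suppose that $h_m=\sqrt m(\ell_m-L_m)$ satisfies $|h_m|\le Kw$ and converges weak-$*$ to $h$ on compact intervals. Let $z_m\to z$. Suppose that either*

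- *$z$ is regular, or*
- *$z_m=z$ and $\sqrt m(L_m-L^\circ)\to0$ locally uniformly.*

*Then*
$$\sqrt m\,(\Psi_j[\ell_m]-\Psi_j[L_m])(z_m)\to D_jh(z).$$

*Proof.* In the finite regime under (E), the case $t=0$ follows from the last assertion of Lemma 5. The $H_j$ term converges by the mean value theorem in the finite regime, and vanishes by Lemma 6 in the late regime.

Fix $(b,d)$, and let $\tau_m$ be the time coordinate of $z_m$. Let $a_m$ and $a_m'$ be the values of $a$ at $z_m$ for the profiles $L_m$ and $\ell_m$. Under (P), both profiles are extended by $L(0)$ before the initial time. Both $a_m$ and $a_m'$ tend to $a$, and their definitions give
$$\int_{\tau_m-a_m'}^{\tau_m-a_m}\frac1{\ell_m}=\frac1{\sqrt m}\int_{\tau_m-a_m}^{\tau_m}\frac{h_m}{L_m\ell_m}.$$
Hence $\sqrt m(a_m'-a_m)\to q$.

The scaled change in section length is $\sqrt m\,(a_m'\wedge\bar a_m-a_m\wedge\bar a_m)$, where $\bar a_m\to\bar a$. It tends to $q$ if $a<\bar a$. It tends to $0$ if $a>\bar a$ or $a=0$.

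The remaining case $a=\bar a>0$ is $P_j$-null when $z$ is regular. Under the second alternative, $\bar a_m=\bar a$ eventually, and the same identity gives $\sqrt m(a_m-a)\to0$. The limit in this case is therefore $q\wedge0$.

The bounds on $|B|$ in Lemmas 5 and 6 justify dominated convergence in $(b,d)$. ∎

**Proof of Theorems 1 and 2.** *The limit equation.* In the finite regime, let $h_1,h_2$ be bounded by multiples of $w$. Apply Lemmas 5 and 13 to the profiles $L+h_i/\sqrt m$, truncated to be $\eta$-close. This shows that $D$ is a $\kappa$-contraction for the norm $\sup_{t\le T}|h|/w$.

In the late regime, (4) gives
$$|Dh_1-Dh_2|(t)\le\int_0^\infty\bar k(r)\,|h_1-h_2|(t-r)\,dr,\qquad \bar k(r)=\nu(r<bL_*\le d)/L_* .$$
Here $\int\bar k=\kappa_*<1$ by (10), and $\int r^\beta\bar k(r)\,dr<\infty$ by (U1). So $D$ is a contraction for the weight $(R'+T-t)^\beta$ when $R'$ is large.

By Lemma 12, $\xi$ has finite norm in both regimes. Picard iteration therefore gives a unique solution $h$, measurable in $\xi$. Solutions for different $T$ are consistent.

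If $(t,0,0)$ is regular for almost every $t$, the iteration is linear up to null sets of times, which do not affect $D$. This proves the Gaussian assertion.

By (U2), $\hat A^\circ$ has stationary increments, so $\xi^\circ$ is stationary. The solution map commutes with time shifts. Hence $\hat Z^\circ$ is stationary.

*Convergence.* Let $\ell_m$ be $L^m$, modified to equal the fluid path before the original time $v_m$. Put $h_m=\sqrt m(\ell_m-L_m)$. By (1) and the bounds on (7) used in Proposition 11,
$$\hat Z_j^m=N_j^m[L^m]+\sqrt m\,(\Psi_j[\ell_m]-\Psi_j[L_m])+o(1)\tag{18}$$
locally uniformly.

Let $K_m$ be the infimum of those $K$ for which $L^m$ lies between the barriers. By Proposition 11, $K_m$ is asymptotically tight. So every subsequence has a further subsequence along which $(N^m_j[L^m])_j$ and $K_m$ converge jointly in law. By the almost sure representation theorem [9, Theorem 1.10.4], we may assume that they converge almost surely.

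Fix such a sample point. Eventually $\ell_m$ is $\eta$-close and $|h_m|\le Kw$ for some finite $K$. Take any subsequence along which $h_m$ converges weak-$*$ on compact intervals, with limit $\tilde h$.

Lemma 13 applies at every point $(t,0,0)$. Its second alternative holds in Theorem 1 and in Theorem 2(b), and its first holds in Theorem 2(a). By (18), $h_m(t)\to\xi(t)+D\tilde h(t)$ for every $t$.

This pointwise limit equals $\tilde h$ almost everywhere. It therefore solves (5), and so equals $h$. Since every weak-$*$ limit point is $h$, we have $h_m\to h$ weak-$*$.

Now (18) and Lemma 13 give $\hat Z^m(z)\to\hat Z(z)$ for every $z$. They also give $\hat Z^m(z_m)\to\hat Z(z)$ whenever $z_m\to z$ and $z$ is regular. The latter implies uniform convergence on compact sets of regular points. ∎

**Remark (test functions).** Integration by parts expresses the integral of a Schwartz function against a measure in terms of the measure's tail function. Under the hypotheses of [1], $\partial_xH_j$ is bounded. Proposition 11 and Lemmas 5 and 8(a) then bound $\hat Z^m$, apart from its $\hat H^m$ term, in probability uniformly over $t\le T$ and all $x,y$. The $\hat H^m$ term converges against Schwartz functions by Assumption 1(vi) of [1]. So Theorem 1 gives convergence of all the Schwartz projections considered there.

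## 7. The steady state

**Proof of Corollary 3.** (i) By the fluid lemma and dominated convergence, $Z_j(t,0,0)\to Q_j^*$. Choose $t_m\ge m$ along the sequence defining $Q^m(\infty)$, so large that
$$\pi\big(\sqrt m\,Q^m(t_m),\sqrt m\,Q^m(\infty)\big)\le\frac1m,\qquad \sup_{t\ge t_m/2}|Z(t,0,0)-Q^*|\le\frac1m .$$
Then Theorem 2(b) applies.

(ii) Let $s_n\to\infty$. By Theorem 1, there are increasing $m_n$ with $\pi(\hat Q^{m_n}(s_n),\hat Q(s_n))\to0$. Theorem 2(a) then gives $\hat Q(s_n)\Rightarrow\hat Q^\circ$.

Suppose the uniform statement failed along times $t_m$. Passing to a subsequence, either $t_m$ is bounded or $t_m\to\infty$. The first case contradicts the locally uniform convergence in Theorem 1. In the second, both laws converge to that of $\hat Q^\circ$, again a contradiction.

(iii) Here the $\hat A_j^\circ$ are independent Brownian motions with variance parameters $\alpha_jc_j^2$. By (2) and (3), the processes $\xi_j^\circ(\cdot,0,0)$ are independent, centred and Gaussian. Their covariances at lag $r\ge0$ are
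$$\alpha_j\int_0^\infty\big[P_j(S>s+r)+(c_j^2-1)P_j(S>s)P_j(S>s+r)\big]ds .$$
The Fourier transform of this even covariance function is
$$\alpha_j\Big[\int|\chi_\omega|^2dP_j+(c_j^2-1)\Big|\int\chi_\omega\,dP_j\Big|^2\Big].$$

Without ties, each $D_j^\circ$ is linear at $x=y=0$. Moreover $D^\circ h=k*h$, where $k(r)=\nu(r<bL_*<d)/L_*$ for $r\ge0$, and $\int k<1$. Hence $h^\circ=\sum_{n\ge0}k^{*n}*\xi^\circ$, and $\hat Q^\circ$ is centred Gaussian.

The Fourier transform of $k$ is $L_*^{-1}\int_{\{bL_*<d\}}\chi_\omega\,d\nu$. Since $\sum_jp_j\hat Q_j^\circ=h^\circ(0)$, integrating the spectral density of $h^\circ$ gives the formula. ∎

**Proof of Proposition 4.** Here $f(c)=\frac23(c\wedge1+c\wedge2)$, so $L_*=2$. Let $a(t)$ solve $G_L(t-a(t),t)=1$. Then $L(t)=f(a(t))$. By the fluid lemma, $L$ is nondecreasing and $L\le2$.

*Finite times.* We have $a(t)\le2$, with equality only if $L\equiv2$ on $[t-2,t]$. Also $L(t)=2$ exactly when $a(t)=2$. So there is no first time at which $L=2$, and $a(t)<2$ for all $t$.

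Suppose $a(t)=a(t')=1$ with $t<t'$. Monotonicity forces $L$ to be constant on $[t-1,t']$, with value $f(1)=4/3$. This contradicts $G_L(t-1,t)=1$.

Thus $(t,0,0)$ is regular for all but at most one $t$. By Theorem 1, $\hat Q(t)$ is Gaussian at all these times.

*The steady state.* Jobs with $d=2$ tie at equilibrium, and the stationary equation is
$$h^\circ(t)=\xi^\circ(t)+\frac13\min\Big(0,\int_{t-2}^th^\circ\Big).$$
So $h^\circ\le\xi^\circ$. Consequently $\hat Q^\circ=h^\circ(0)$ is bounded above by both
$$X=\xi^\circ(0)\qquad\text{and}\qquad Y=\xi^\circ(0)+\frac13\int_{-2}^0\xi^\circ .$$
The covariance of $\xi^\circ$ at lag $r$ is $\frac43E(d-|r|)^+$, which is nonnegative and is positive near zero. Hence $X$ and $Y$ are centred Gaussian variables with $\operatorname{Var}Y>\operatorname{Var}X$.

Suppose $\hat Q^\circ$ were Gaussian with variance $\sigma^2$. Comparing upper tails in $\hat Q^\circ\le X$ gives $\sigma^2\le\operatorname{Var}X$. Comparing lower tails in $\hat Q^\circ\le Y$ gives $\sigma^2\ge\operatorname{Var}Y$. This is a contradiction.

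For fixed $m$, the queue is dominated by an $M/G/\infty$ queue with bounded service times. It is therefore regenerative and has a limiting law. By Corollary 3(i), taking $t\to\infty$ and then $m\to\infty$ gives $\hat Q^\circ$. Every limit in the opposite order is a weak limit of Gaussian laws, and so is Gaussian. ∎
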